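\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Large Order-Invariant Bayesian VARs with\\ Misspecified Stochastic Volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The order-invariant VAR of Chan, Koop and Yu (2021) is known to be identified when its log-volatilities really are independent Gaussian autoregressions. We show that it also finds the true structural equations when they are not. For conditionally normal shocks with arbitrary exogenous volatility, or with GARCH-type volatility, its expected log-likelihood is globally maximized at the true VAR coefficients and impact matrix. A shock is pinned down exactly when its volatility is proportional to no other. With the volatility parameters confined to a compact set, we prove finite-sample bounds for a stable $n$-variable VAR whose exogenous volatilities need be neither stationary nor independent. Maximum likelihood has squared error of order $(n+\log T)/T$ per equation, which is minimax optimal when $n\ge\log T$, and the posterior contracts at this rate up to a logarithm. Consequently, inference is asymptotically order invariant even if the prior is not, and the model eventually outpredicts every Cholesky ordering unless the truth is recursive.
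\end{abstract}

\section{Introduction}

Large Vector Autoregressions (VARs) with stochastic volatility (SV) are a standard tool in empirical macroeconomics. Many of them follow Cogley and Sargent (2005) and Primiceri (2005) in using a triangular impact matrix, which makes results depend on how the variables are listed. Chan, Koop and Yu (2021), hereafter CKY, remove this restriction. They prove that the resulting likelihood is order invariant, and they use a result of Bertsche and Braun (2022) to show that SV identifies the unrestricted impact matrix. Identification thus rests on the volatility specification, which consists of $n$ independent Gaussian AR(1) log-volatilities. But macroeconomic volatilities move together, have breaks and respond to past shocks. If such departures could pull the likelihood towards a wrong rotation of the shocks, dependence on an arbitrary ordering would merely have been exchanged for dependence on an arbitrary law of motion. This paper shows that, for a wide class of data generating processes (DGPs), this does not happen. We leave the likelihood of CKY unchanged and prove that it identifies the true structural equations, and estimates them at the optimal rate, when the volatility model is wrong.

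Two observations drive the results. The first is that the negative SV log-likelihood of a single shock is an increasing and concave function of the squared observations. An error in the conditional mean enlarges these squares, and mixing shocks averages their variance paths. Either mistake therefore lowers the expected log-likelihood. The second is that, with nonnegative volatility persistence, this log-likelihood has bounded and geometrically decaying second derivatives, whatever the sample size. This allows us to control it uniformly in large systems.

The next section reviews what is known about misspecification in these models. The third section proves identification and gives two counterexamples that mark its limits. The fourth section establishes rates of convergence and posterior consistency. The fifth section draws out the implications for variable ordering, and the sixth concludes. The proofs for the fourth section are in Appendix A.

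\section{Misspecification Issues in VAR-SVs}

Identification through heteroscedasticity, in the tradition of Rigobon (2003), has been established at several levels of generality. The result of Bertsche and Braun (2022) used by CKY assumes that the AR(1) model is correct. Lewis (2021) dispenses with a parametric model by working with autocovariances of squared residuals. L\"utkepohl, Shang, Uzeda and Wo\'zniak (2024) show that a sequence of covariance matrices determines a shock if its variances are not proportional to those of any other shock.

Such results say that the truth can be recovered by some method. They do not say that a particular misspecified likelihood recovers it. A misspecified posterior concentrates around the maximizers of the expected log-likelihood (Berk, 1966; Kleijn and van der Vaart, 2006), and these need not have any structural meaning. Bertsche and Braun (2022) report simulations in which the SV likelihood performs well under misspecification. We are not aware of a proof of this robustness, or of a contraction rate for the CKY posterior in growing dimension, even under correct specification.

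The closest theory comes from independent component analysis. Gouri\'eroux, Monfort and Renne (2017) study pseudo maximum likelihood for serially and mutually independent shocks. Pham and Cardoso (2001) use the Gaussian likelihood for sources with changing variances, and Hyv\"arinen and Hurri (2004) use cumulants to separate sources with dependent variances. Ribot, Seigal and Zwiernik (2025) point out that a criterion designed for independent components can be globally optimized at a wrong rotation once the components are dependent. We borrow two ideas from this literature. Combining a superadditive criterion with Hadamard's inequality is due to Pham (2000), who builds on Huber (1985). The usefulness of densities that are log-convex in the squared argument is stressed by Palmer, Kreutz-Delgado and Makeig (2010). Here these ideas are applied to the likelihood of an entire sample path, with dependent shocks, estimated lags, volatility feedback and a growing number of variables.

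\section{Identification under Misspecified Volatility}

\subsection{Model Definition}

Let $y_t$ be an $n\times1$ vector observed for $t=1,\dots,T$, with $n\ge2$ and $T>p\ge1$. Let $x_t=(1,y_{t-1}',\dots,y_{t-p}')'$ have length $k=np+1$. The model that is estimated is the OI-VAR-SV of CKY:
\[
B_0(y_t-A'x_t)\sim\mathcal N\big(0,\diag(\e^{h_{1,t}},\dots,\e^{h_{n,t}})\big),\qquad
h_{i,t}\mid h_{i,t-1}\sim\mathcal N(\phi_ih_{i,t-1},\omega_i^2).
\]
Here $B_0$ is nonsingular with rows $b_i'$, and the log-volatilities are stationary and mutually independent. The pairs $\theta_i=(\phi_i,\omega_i)$ range over a nonempty set $\Theta\subset(-1,1)\times(0,\infty)$. Collect all parameters in $\vartheta$, and stack the data in matrices $Y$ and $X$. Given $x_1$, the log-likelihood with the volatilities integrated out is
\[
L(\vartheta)=T\log|\det B_0|-\sum_{i=1}^nf_{\theta_i}\big((Y-XA)b_i\big),\qquad f_\theta(u)=G_\theta(u^2),
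\]
where
\begin{equation}\label{G}
G_\theta(s)=-\log\int(2\pi)^{-T/2}\exp\Big\{-\frac12\sum_{t=1}^T(h_t+s_t\e^{-h_t})\Big\}\,\mathcal N(h;0,Q^{-1})\,dh
\end{equation}
and $Q$ is the tridiagonal AR(1) precision matrix. Products and powers of $T$-vectors are elementwise. We write $\|\cdot\|$ for the Euclidean or operator norm and $\iota_j$ for the $j$-th unit vector.

The data are actually generated by
\[
y_t=A_*'x_t+B_*^{-1}\eps_t,\qquad \eps_{j,t}=\sqrt{d_{j,t}}\,z_{j,t}.
\]

\begin{assumption}\label{dgp}\rm
The $z_{j,t}$ are independent standard normals, independent of a random element $U$ that determines $x_1$. Each $d_{j,t}>0$ is a function of $U$ and $z_{j,1}^2,\dots,z_{j,t-1}^2$, nondecreasing in each of these squares, and $\E(\log d_{j,t})^2<\infty$.
\end{assumption}

We call volatility \emph{exogenous} if it depends on $U$ alone. Its joint distribution across shocks and over time is then unrestricted, apart from the logarithmic moment. Examples are correlated or factor SV, random walks, Markov switching, deterministic breaks, outliers and Student-$t$ shocks. Assumption~\ref{dgp} also allows each shock to follow a GARCH process. Two shocks have \emph{proportional} volatilities if $d_{j,t}=a\,d_{j',t}$ almost surely for all $t$, for some constant $a$.

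\subsection{Identification and Order-Invariance}

Let $W$ be the matrix with rows $w_t'=(\eps_t',x_t')$, and let $\eps_{j\cdot}$ be the path of shock $j$. The $i$-th fitted shock is
\[
(Y-XA)b_i=W\xi_i,\qquad \xi_i=(m_i',g_i')',\quad m_i'=b_i'B_*^{-1},\quad g_i=(A_*-A)b_i.
\]
Let $M=B_0B_*^{-1}$ be the matrix with rows $m_i'$. We say that $\vartheta$ has the \emph{true equations} if $A=A_*$ and $M$ is diagonal, and we let $L_*$ be the supremum of $\E L(\vartheta)$ over such $\vartheta$. We now show that no other parameter does better. Unless volatility is exogenous, we require $\phi\ge0$ on $\Theta$.

\textbf{Step 1}. Let $\E_s$ and $\Cov_s$ refer to the distribution of $h$ whose density is proportional to the integrand in \eqref{G}. Put $\lambda_t=\E_s\e^{-h_t}$. Then
\[
\partial_tG_\theta=\tfrac12\lambda_t,\qquad \partial_t\partial_\tau G_\theta=-\tfrac14\Cov_s(\e^{-h_t},\e^{-h_\tau}).
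\]
Hence $G_\theta$ is strictly increasing and strictly concave. If $\phi\ge0$, the off-diagonal elements of $Q$ are nonpositive, so the density is log-supermodular. The FKG inequality (Karlin and Rinott, 1980) then says that any two increasing functions of $h$ have nonnegative covariance. In particular, all second derivatives of $G_\theta$ are nonpositive. We also have
\begin{equation}\label{crude}
\sum_t\log|u_t|\le f_\theta(u)\le C_\theta\sum_t\{1+\log^2(1+u_t^2)\}.
\end{equation}
The first bound holds because a centered normal density at $u_t$ is at most $1/|u_t|$. The second follows by restricting \eqref{G} to $0\le h_t-\log(1+u_t^2)\le1$. Since $f_\theta\ge f_\theta(0)$, all expectations below are well defined.

\textbf{Step 2}. By \eqref{crude}, the number
\[
\nu_j=\inf_{r>0,\ \theta\in\Theta}\big\{T^{-1}\E f_\theta(r\eps_{j\cdot})-\log r\big\}
\]
is finite. Multiplying shock $j$ and row $j$ of $B_*$ by $\e^{-\nu_j}$ leaves the DGP unchanged, so we may assume that every $\nu_j=0$. Then $L_*=T\log|\det B_*|$.

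\textbf{Step 3}. Fix $\xi=(m',g')'$ with $m\ne0$. Put $u=W\xi$, $r=\|m\|$ and $\alpha_j=m_j^2/r^2$. Let $\mathcal F_t$ be generated by $U$ and the innovations up to time $t$. Given $\mathcal F_{t-1}$, $u_t$ is normal with mean $\mu_t=x_t'g$ and variance $v_t=r^2\sum_j\alpha_jd_{j,t}$.

We remove the mean by a quantile coupling. For $a\ge0$, let $\zeta_a$ be the quantile of $|\mathcal N(a,1)|$ at a fixed level. Implicit differentiation gives $\partial_a\zeta_a=\tanh(a\zeta_a)\ge\min(a,1)\tanh\zeta_0$. With $I=\int_0^a\min(b,1)\,db$, and using $\zeta_0\ge\tanh\zeta_0$,
\[
\zeta_a^2-\zeta_0^2\ge(2I+I^2)\tanh^2\zeta_0\ge a^2\tanh^2\zeta_0.
\]
Take $a=|\mu_t|/\sqrt{v_t}$, choose the level at which $\zeta_a=|u_t|/\sqrt{v_t}$, and set $\chi_t=\zeta_0^2$. Given $\mathcal F_{t-1}$ this level is uniform, so $\chi_t$ is chi-squared with one degree of freedom. Moreover,
\begin{equation}\label{couple}
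u_t^2\ge v_t\chi_t+\mu_t^2\tanh^2\sqrt{\chi_t}.
\end{equation}
Monotonicity and concavity now give
\begin{equation}\label{jensen}
G_\theta(u^2)\ge G_\theta(v\chi)\ge\sum_j\alpha_jG_\theta(r^2d_{j\cdot}\chi).
\end{equation}

\textbf{Step 4}. We claim that
\begin{equation}\label{feedback}
\E G_\theta(r^2d_{j\cdot}\chi)\ge\E f_\theta(r\eps_{j\cdot}).
\end{equation}
For exogenous volatility this is an equality, because the $\chi_t$ are independent chi-squared variables given $U$. In general, replace $\chi_t$ by $z_{j,t}^2$ one date at a time, starting from $t=T$. At date $t$, condition on $\mathcal F_{t-1}$ and on $z_{j,t+1},\dots,z_{j,T}$. The replacement changes $\Psi(\chi_t,z_{j,t}^2)$ into $\Psi(z_{j,t}^2,z_{j,t}^2)$, where $\Psi(a,b)$ is $G_\theta$ evaluated at a vector whose $t$-th coordinate is $r^2d_{j,t}a$ and whose later coordinates are nondecreasing in $b$. By Step 1, $\partial_1\Psi$ is nonnegative and nonincreasing in $b$. Since $\chi_t$ and $z_{j,t}^2$ have the same conditional distribution, the conditional expectation of the old value minus the new one equals
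\[
\int_0^\infty\E\Big[\big(1\{\chi_t>a\}-1\{z_{j,t}^2>a\}\big)\big(\partial_1\Psi(a,z_{j,t}^2)-\partial_1\Psi(a,a)\big)\Big]da.
\]
The two factors never have opposite signs, which proves \eqref{feedback}. This is the rearrangement argument of Lorentz (1953).

\textbf{Step 5}. Steps 2--4 give $\E f_\theta(W\xi)\ge T\log\|m\|$. Summing over equations and applying Hadamard's inequality,
\[
\E L(\vartheta)\le L_*+T\log\frac{|\det M|}{\prod_i\|m_i\|}\le L_*.
\]
Suppose equality holds. Then both inequalities in \eqref{jensen} are almost sure equalities for every equation. The first forces $x_t'g_i=0$ for all $t$. The nonconstant elements of $x_{p+1}$ have a joint density, so $g_i=0$ for all $i$, and hence $A=A_*$. The second forces $d_{j\cdot}=d_{j'\cdot}$ whenever $m_{i,j}m_{i,j'}\ne0$. Every column of $M$ is nonzero, so a shock whose volatility is proportional to no other appears alone in some row. We have proved the following.

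\begin{proposition}[Identification under Misspecification]\label{ident}\rm
Let Assumption~\ref{dgp} hold. Let $\Theta$ be any nonempty subset of $(-1,1)\times(0,\infty)$ if volatility is exogenous, and of $[0,1)\times(0,\infty)$ otherwise. Then $L_*$ is finite and $\E L(\vartheta)\le L_*$ for all $\vartheta$. The inequality is strict unless both of the following hold:
\begin{enumerate}
\item[(a)] $A=A_*$;
\item[(b)] for each shock $j$ whose volatility is proportional to no other, some row of $B_0$ is a multiple of row $j$ of $B_*$.
\end{enumerate}
\end{proposition}

The condition on shock $j$ is necessary. If $d_{j\cdot}=a\,d_{j'\cdot}$, the two paths are both proportional and independent given $U$, so they are functions of $U$. The pair $(\eps_{j,t},\sqrt a\,\eps_{j',t})$ can then be rotated without changing the distribution of the data.

Proposition~\ref{ident} contains the identification result in CKY. If the model is correct, any observationally equivalent parameter maximizes $\E L$, and the scales of the rows are fixed by $\E h_{i,t}=0$. But the proposition needs no relation between $\Theta$ and the true volatility. It holds even if $\Theta$ is a single, arbitrarily chosen point. Reordering the variables leaves each $\xi_i$ unchanged once the parameters are permuted accordingly. So in every ordering the likelihood targets the same equations, and they are the true ones.

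\subsection{Two Counterexamples}

One might hope for the same conclusion with any innovation distribution and any predictable volatility. Both extensions are false. In the examples, $n=2$ and $B_*=I$.

First, let $z_{j,t}=\pm1$ and $d_{j,t}\in\{1,4\}$ be independent, with equal probabilities. Take $A=A_*$, $b_1=(1,1)'$, $b_2=(1,-1)'$ and $\theta_i=(0,\omega)$. Each fitted shock is zero with probability $1/4$. Its log density is $\omega^2/8-\frac12\log2\pi$ at zero and at least $-\log\omega-C$ at its other values. Thus $\E L\to\infty$ as $\omega\to\infty$, whereas $L_*\le-\sum_{j,t}\E\log|\eps_{j,t}|$ by \eqref{crude}. For a large fixed $\omega$, the inequality $\E L>L_*$ survives the addition of a little normal noise to $z_{j,t}$. So the conclusion fails for some smooth symmetric innovation densities.

Second, let the innovations be normal and set all variances to one, except that $d_{1,2}=1+1\{z_{1,1}z_{2,1}>0\}$. At $A=A_*$ and $B_0=\diag(c_1,c_2)$, the derivative of $\E L$ with respect to the $(1,2)$ element of $B_0$ is $-c_1\sum_t\E[\lambda_t\eps_{1,t}\eps_{2,t}]$, with $\lambda_t$ computed from the first equation. The terms with $t\ge2$ vanish. If $\phi_1>0$, the density of $(h_1,h_2)$ in Step 1 is strictly log-supermodular, so $\lambda_1$ is strictly decreasing in $\eps_{1,2}^2$. Hence $\E[\lambda_1z_{1,1}z_{2,1}]<0$, and the true equations are not even a critical point.

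\section{Bayesian Inference in Large VARs}

\subsection{Priors}

From now on $\Theta=[0,\bar\phi]\times[\underline\omega,\bar\omega]$, with $0<\bar\phi<1$ and $0<\underline\omega<\bar\omega<\infty$. This restricts the fitted model and not the DGP. Some such restriction is needed for maximum likelihood, since setting one residual to zero and letting $\omega_i\to\infty$ makes $L$ unbounded. The matrices $A$ and $B_0$ remain unrestricted.

\begin{assumption}\label{prior}\rm
The prior is proper. For each $a>0$, its density is at least $\exp(-C_ank)$ wherever the elements of $A$ and $B_0$ are bounded by $a$ and all $\theta_i\in\Theta$. The constant $C_a$ does not depend on $n$ or $T$.
\end{assumption}

This holds for the normal and horseshoe priors of CKY, with the priors on $(\phi_i,\omega_i)$ truncated to $\Theta$, provided that the prior means are bounded and the scale constants are bounded away from zero and infinity. For the horseshoe, condition on all local and global variances lying in $[1,2]$, an event of probability at least $\exp(-Cnk)$.

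\subsection{Posterior Contraction}

The $i$-th structural equation has coefficients $\gamma_i=(b_i',-(Ab_i)')'$ on $(y_t',x_t')'$. Scales, signs and labels are not identified, so we measure error by
\[
\D^2(\vartheta)=\min_\pi\sum_{i=1}^n\sin^2\angle(\gamma_i,\gamma_{*,\pi(i)}),
\]
where $\pi$ ranges over permutations. The same formula defines a pseudo-metric $\D(\vartheta,\tilde\vartheta)$ between any two parameter values. It does not depend on the ordering of the variables.

In this subsection volatility is exogenous and we condition on $U$. The variance paths are then arbitrary fixed sequences, subject to the following conditions.

\begin{assumption}\label{paths}\rm
For some constant $K$:
\begin{enumerate}
\item[(i)] $\|A_*\|,\|B_*\|,\|B_*^{-1}\|\le K$ and $\|x_1\|^4\le KT$, and the true companion matrix $F$ satisfies $\sum_{l\ge0}\|F^l\|\le K$;
\item[(ii)] $T^{-1}\sum_td_{j,t}^2\le K$ for all $j$;
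\item[(iii)] $T^{-1}\sum_t\min\{1,(d_{j,t}-a\,d_{j',t})^2\}\ge1/K$ for all $j\ne j'$ and all $a>0$.
\end{enumerate}
\end{assumption}

Part (iii) is the quantitative form of non-proportionality. Let $\bar d=\max(1,\max_{j,t}d_{j,t})$ and $q=k+\log T$. Let $\hat L$ be the supremum of $L$ over parameters with the true equations, and let $p(y)$ be the marginal likelihood.

\begin{proposition}[Rates of Convergence]\label{rate}\rm
Under Assumptions~\ref{dgp}--\ref{paths} there are constants $c,C>0$, depending only on $K$, $p$, $\Theta$ and the constants $C_a$, with the following property. If $T\ge C\bar d^2q$, then with probability at least $1-1/T$:
\begin{enumerate}
\item[(a)] $L(\vartheta)\le\hat L-cT\D^2(\vartheta)+Cnq$ for all $\vartheta$;
\item[(b)] every maximizer $\hat\vartheta$ of $L$ satisfies $\D^2(\hat\vartheta)/n\le Cq/T$;
\item[(c)] $\log p(y)\ge\hat L-Cnk\log T$, and the posterior probability of the event $\D^2/n>Ck\log T/T$ is at most $T^{-nk}$.
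\end{enumerate}
\end{proposition}

With bounded variances, the sample size only has to exceed a multiple of the number of coefficients in one equation. For fixed $n$ and a stable VAR, the conditions hold with probability tending to one for any stationary ergodic exogenous volatilities that are pairwise non-proportional and have a moment of order above two. This follows from the uniform ergodic theorem, and it covers the DGP of CKY. The rate in (b) cannot be improved when $n\ge\log T$, even with knowledge of the volatilities.

\begin{proposition}[Lower Bound]\label{lower}\rm
Suppose that $A_*=0$ and that the variances are known and lie in $[1/K,K]$. There are $c,C>0$ depending only on $K$ such that, for $n\ge C$ and $T\ge Cn$, every estimator has $\D^2/n\ge cn/T$ with probability at least $1/2$ for some $B_*$ with $\|B_*\|,\|B_*^{-1}\|\le2$.
\end{proposition}

\subsection{GARCH Volatility and Partial Identification}

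For fixed $n$ we can also allow for feedback, and for shocks that are not identified. Only second moments of the data are needed.

\begin{proposition}[Posterior Consistency]\label{cons}\rm
Let $n$ be fixed and let Assumptions~\ref{dgp} and~\ref{prior} hold for all $T$. Suppose that $(w_t,d_{1,t},\dots,d_{n,t})$ is stationary and ergodic with $\E\|w_t\|^2<\infty$. For every $\delta>0$, the posterior probability that $\|A-A_*\|<\delta$ tends to one in probability. If the volatility of shock $j$ is proportional to no other, so does the posterior probability that some row of $B_0$ is, up to sign, within angle $\delta$ of row $j$ of $B_*$.
\end{proposition}

\section{Sensitivity to Ordering}

The argument in CKY gives order invariance of the posterior when the prior is permuted along with the variables. Proposition~\ref{rate} gives an asymptotic version without this requirement. The event on which it holds involves neither the ordering nor the prior, so the triangle inequality applies to posterior draws from different orderings.

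Next, consider the model of Cogley and Sargent (2005) with AR(1) log-volatilities that have free means and parameters in $\Theta$. Absorbing the means into the rows of $B_0$ makes it the submodel with triangular $B_0$. Let $\D_C$ be the infimum of $\D$ over parameters for which $B_0$ is triangular in some ordering. Under any proper prior, the marginal likelihood $p_C(y)$ of such a submodel is at most the supremum of its likelihood, which is bounded in part (a). Combining this with part (c) yields the following.

\begin{corollary}[Ordering]\rm
On the event in Proposition~\ref{rate}:
\begin{enumerate}
\item[(a)] if $\vartheta$ and $\tilde\vartheta$ are posterior draws under any two orderings and any two priors satisfying Assumption~\ref{prior}, then $\D^2(\vartheta,\tilde\vartheta)/n\le Ck\log T/T$ with posterior probability at least $1-2T^{-nk}$;
\item[(b)] for all $n!$ Cholesky orderings and all proper priors on them,
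\[
T^{-1}\{\log p(y)-\log p_C(y)\}\ge c\D_C^2-Cnk\log T/T.
\]
\end{enumerate}
\end{corollary}

The left side of (b) is the difference in average one-step-ahead joint log predictive likelihoods. A limit of triangular matrices is triangular, so $\D_C>0$ unless $B_*$ becomes triangular after permuting its rows and columns. For fixed $n$, the order-invariant model therefore loses at most $O(\log T/T)$ per period against the best ordering when the truth is recursive. Otherwise it beats every ordering by a fixed margin. This is consistent with the density forecast results reported by CKY, and it does not require their volatility model to be correct.

\section{Conclusions}

We have shown that identification in the order-invariant VAR does not depend on its AR(1) volatility specification being right. Its likelihood targets the true structural equations under any exogenous volatility and under GARCH-type feedback, and in large systems with exogenous volatility it estimates them at the optimal rate. The counterexamples show that the result does not extend to arbitrary innovations or arbitrary feedback.

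Some questions remain. Proposition~\ref{ident} needs no compactness, but our sampling results truncate the prior on $(\phi_i,\omega_i)$, and we have not proved them for the untruncated prior. The posterior rate carries a logarithmic factor, the rates are proved only for stable VARs with exogenous volatility, and the constants are not sharp.

\section*{Appendix A: Proofs}

Throughout, $c$ and $C$ are positive constants that do not depend on $T$, $\theta$ or $\xi$ and may change from line to line. Outside the proof of Proposition~\ref{cons} they do not depend on $n$ either.

\subsection*{A.1 Bounds on the SV Likelihood}

Put $\rho=\bar\phi$ and $S_t(s)=\sum_\tau\rho^{|t-\tau|}s_\tau$.

\begin{lemma}\label{analytic}\rm
For $\theta,\tilde\theta\in\Theta$, $u\in\mathbb R^T$ and $s=u^2$:
\begin{enumerate}
\item[(a)] $\lambda_t\le C$, $|\partial_tf_\theta(u)|\le C$ and $|\partial_t\partial_\tau f_\theta(u)|\le C\rho^{|t-\tau|}$;
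\item[(b)] $\lambda_t\ge\e^{-CS_t(s)}$ and $-\nabla^2G_\theta(s)\succeq c\diag(\e^{-CS_t(s)})$;
\item[(c)] $c\sum_t\log^2(1+s_t)-CT\le f_\theta(u)\le C(T+\|u\|^2)$, and $a\mapsto f_\theta(\e^au)$ is convex;
\item[(d)] $|f_\theta(u)-f_{\tilde\theta}(u)|\le C(T+\|u\|^2)\|\theta-\tilde\theta\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The eigenvalues of $Q$ lie in $[c,C]$, and $(Q^{-1})_{t\tau}=\sigma^2\phi^{|t-\tau|}$ with $\sigma^2=\omega^2/(1-\phi^2)$. The density behind $\E_s$ is proportional to $\e^{-V}$, where $\nabla V=Qh+\frac12(\mathbf 1-s\e^{-h})$. At $s=0$ it is $\mathcal N(\beta,Q^{-1})$, where $\beta=-\frac12Q^{-1}\mathbf 1$ has bounded elements. Integration by parts gives
\begin{equation}\label{ibp}
\E_s[\psi\nabla V]=\E_s\nabla\psi.
\end{equation}

(a) By FKG, $\E_s\e^{-h_t}$ and $\E_s\e^{-2h_t}$ are nonincreasing in each coordinate of $s$. Hence $\lambda_t\le C$, and in bounding $s_t\E_s\e^{-2h_t}$ we may set the other coordinates of $s$ to zero. Then $h_t$ has density proportional to $\exp\{-(h-\beta_t)^2/(2\sigma^2)-s_t\e^{-h}/2\}$, and integrating by parts against $\e^{-h}$ gives
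\[
\tfrac12s_t\E_s\e^{-2h_t}=\E_s\e^{-h_t}+\sigma^{-2}\E_s[(h_t-\beta_t)\e^{-h_t}]\le C.
\]
Thus $|\partial_tf_\theta|=|u_t|\lambda_t\le C$.

Now take $\psi=\e^{-h_t}$ in \eqref{ibp}. The vectors $a=-\Cov_s(h,\psi)$ and $b=\Cov_s(\e^{-h},\psi)$ are nonnegative by FKG and satisfy $Qa+\frac12sb=\lambda_t\iota_t$. Multiplying by $Q^{-1}$ and dropping nonnegative terms gives $s_\tau b_\tau\le2\lambda_t\phi^{|t-\tau|}$. Exchange $t$ and $\tau$ and take the geometric mean to get $|u_tu_\tau|b_\tau\le C\rho^{|t-\tau|}$. Finally, $\partial_t\partial_\tau f_\theta=\lambda_t1\{t=\tau\}-u_tu_\tau b_\tau$.

(b) Taking $\psi=1$ gives $\E_sh=\frac12Q^{-1}(s\lambda-\mathbf 1)$, so $\E_sh_t\le CS_t$. Jensen's inequality gives the first claim. By \eqref{ibp}, $\Cov_s(\e^{-h},\nabla V)=-\diag(\lambda_t)$ and $\Cov_s(\nabla V)=Q+\frac12\diag(s_t\lambda_t)\preceq C\diag(1+s_t)$. The matrix Cauchy--Schwarz inequality gives $\Cov_s(\e^{-h})\succeq c\diag\{\lambda_t^2/(1+s_t)\}$, and $1+s_t\le\e^{S_t}$.

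(c) The upper bound follows from \eqref{crude}, whose constant is uniform on $\Theta$. For the lower bound, use $\mathcal N(h;0,Q^{-1})\le C^T\e^{-2c\|h\|^2}$, which factorizes the integral. Then use $\frac12s_t\e^{-h_t}+ch_t^2\ge c'\log^2(1+s_t)-C$, which is checked separately for $h_t$ above and below $\frac12\log(1+s_t)$. The integrand defining $f_\theta(\e^au)$ is log-concave in $(a,h)$, and integrating out variables preserves log-concavity (Pr\'ekopa, 1973).

(d) Differentiating \eqref{G} gives $\|\nabla_\theta f_\theta\|\le C(T+\E_s\|h\|^2)$. By \eqref{ibp}, $\E_s[h'\nabla V]=T$. Since $h_t\e^{-h_t}\le1$, this yields $c\E_s\|h\|^2\le T+\sqrt T\,\E_s\|h\|+\|u\|^2$. Hence $\E_s\|h\|^2\le C(T+\|u\|^2)$.
\end{proof}

\subsection*{A.2 The Expected Loss from a Wrong Equation}

Let $\bar\E$ and $\bar\Prob$ also average over a uniformly drawn date $t$. In this subsection Assumption~\ref{dgp} holds, the shocks are partitioned into groups, and for some constant $K_1$,
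\begin{gather}
\bar\E(w_t'\xi)^2\le K_1\|\xi\|^2,\qquad \bar\Prob(|w_t'\xi|\ge\|\xi\|/K_1)\ge1/K_1\quad\text{for all }\xi,\label{H1}\\
\inf_{a>0}\bar\E\min\{1,(d_{j,t}-a\,d_{j',t})^2\}\ge1/K_1\quad\text{for $j,j'$ in different groups.}\label{H2}
\end{gather}
By \eqref{H1} and Lemma~\ref{analytic}(c),
\begin{equation}\label{growth}
c\log^2(1+\|\xi\|^2/K_1^2)-C\le T^{-1}\E f_\theta(W\xi)\le C(1+\|\xi\|^2).
\end{equation}
So $|\nu_j|\le C$, and the normalization $\nu_j=0$ only changes the constants in our assumptions. We impose it. For $m\ne0$ define
\[
J_\theta(\xi)=f_\theta(W\xi)-T\log\|m\|,\qquad \bar J_\theta=\E J_\theta\ge0,\qquad \hat J_j=\inf_{r>0,\,\theta}J_\theta(r\iota_j).
\]
Let $Z_\theta(\xi)=f_\theta(W\xi)-\E f_\theta(W\xi)$, and let $\tilde M$ be $M$ with its rows scaled to unit length. Then
\begin{equation}\label{decomp}
\hat L-L(\vartheta)=-T\log|\det\tilde M|+\sum_iJ_{\theta_i}(\xi_i)-\sum_j\hat J_j.
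\end{equation}

\begin{lemma}\label{local}\rm
There are constants $0<r_0<1<R$ with the following property. Put $\K=\{\xi:\|m\|\ge r_0,\ \|\xi\|\le R\}$. Suppose that $|Z_\theta(\xi)|\le\epsilon T$ for all $\theta$ and all $\|\xi\|\le R$, where $\epsilon\le1$. Then $J_\theta\ge3T$ outside $\K$, each $\hat J_j$ is attained in $\K$, and $|\hat J_j|\le\epsilon T$.
\end{lemma}

\begin{proof}
Let $J^\circ=f_\theta(W\xi)-T\log\|\xi\|$, so that $J^\circ\le J_\theta(\xi)$. By \eqref{growth}, $\E J^\circ\le C_1T$ on the unit sphere for some $C_1>0$, and we can choose $R$ so that $\E J^\circ\ge(C_1+4)T$ on the sphere of radius $R$. Thus $J^\circ\le(C_1+1)T$ on the first sphere and $J^\circ\ge(C_1+3)T$ on the second. Along each ray $J^\circ$ is convex in $\log\|\xi\|$, so $J^\circ\ge3T$ beyond radius $R$. Since $f_\theta\ge-CT$, we also have $J_\theta\ge3T$ for $\|m\|<r_0$ if $r_0$ is small. The same bounds hold for $\bar J_\theta$, so its infimum along $\iota_j$, which is zero, is attained in $\K$. The claims about $\hat J_j$ follow.
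\end{proof}

\begin{lemma}\label{gap}\rm
Let $\eta$ be one minus the largest total weight $\sum_j\alpha_j$ of a single group. For $\xi\in\K$,
\[
\bar J_\theta(\xi)\ge\sum_j\alpha_j\bar J_\theta(r\iota_j)+cT(\eta+\|g\|^2).
\]
\end{lemma}

\begin{proof}
We bound the slack in each inequality of \eqref{jensen}. By concavity, \eqref{couple} and Lemma~\ref{analytic}(b),
\[
G_\theta(u^2)-G_\theta(v\chi)\ge\tfrac12\sum_t\e^{-CS_t(u^2)}\mu_t^2\tanh^2\sqrt{\chi_t}.
\]
By \eqref{H1}, $|\mu_t|\ge\|g\|/K_1$ with $\bar\Prob$-probability at least $1/K_1$, and $\bar\E S_t(u^2)\le C$. For suitable constants, the event that $\chi_t<c$ or $S_t>C$ has $\bar\Prob$-probability at most $1/(2K_1)$. Discarding it shows that the expected slack is at least $cT\|g\|^2$.

Next put $s^j=r^2d_{j\cdot}\chi$ and $\bar s=v\chi=\sum_j\alpha_js^j$. Expand each $G_\theta(s^j)$ around $\bar s$. The linear terms cancel, and Lemma~\ref{analytic}(b) gives
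\[
G_\theta(\bar s)-\sum_j\alpha_jG_\theta(s^j)\ge c\sum_j\alpha_j\sum_t\chi_t^2(d_{j,t}-v_t/r^2)^2\e^{-CS_t(s^j+\bar s)}.
\]
The expression $(\bar\E\min\{1,(a_t-b_t)^2\})^{1/2}$ is a pseudo-metric on processes. So by \eqref{H2}, all $j$ outside at most one group are at squared distance at least $1/(4K_1)$ from $v/r^2$. For these $j$, $(d_{j,t}-v_t/r^2)^2\ge1/(8K_1)$ with $\bar\Prob$-probability at least $1/(8K_1)$. Discarding an event of smaller probability as before, the inner sum has expectation at least $cT$. These $j$ have total weight at least $\eta$. Now apply \eqref{feedback}.
\end{proof}

\subsection*{A.3 Proof of Proposition~\ref{rate}}

Each shock forms its own group, so \eqref{H2} is Assumption~\ref{paths}(iii).

\textbf{Step 1}. We verify \eqref{H1}. By Assumption~\ref{paths}(i), $w_t=\bar w_t+\sum_{l=0}^{t-1}\Gamma_l\eps_{t-l}$ with $\bar w_t$ nonrandom, $\sum_l\|\Gamma_l\|\le C$ and $\sum_t\|\bar w_t\|^4\le CT$. Since $\Var(w_t'\xi)=\sum_{l,j}(\Gamma_l'\xi)_j^2d_{j,t-l}$, part (ii) and Minkowski's inequality give
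\begin{equation}\label{fourth}
\sum_t\{\E(w_t'\xi)^2\}^2\le CT\|\xi\|^4.
\end{equation}
Let $\xi^-$ be $\xi$ without the intercept coordinate $\xi^{\rm int}$. The map from $\xi^-$ to $(\Gamma_0'\xi,\dots,\Gamma_p'\xi)$ is block triangular, with bounded blocks and with diagonal blocks $I$ or $(B_*')^{-1}$. Its inverse is therefore bounded. Letting $a\to0$ in part (iii) gives $\sum_t\min(1,d_{j,t})\ge T/K$. Hence the variances of $w_t'\xi$ average at least $c\|\xi^-\|^2$. The means have root mean square at least $|\xi^{\rm int}|-C\|\xi^-\|$. Thus $\bar\E(w_t'\xi)^2\ge c\|\xi\|^2$. By normality and \eqref{fourth}, $\bar\E(w_t'\xi)^4\le C\|\xi\|^4$, and the Paley--Zygmund inequality gives \eqref{H1}.

\textbf{Step 2}. We use the following inequality of Pisier (1986). For a locally Lipschitz function $H$ of a standard normal vector and $a\ge2$,
\begin{equation}\label{pisier}
\|H-\E H\|_{L^a}\le C\sqrt a\,\big\|\,\|\nabla H\|\,\big\|_{L^a}.
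\end{equation}
Let $\|\xi\|,\|\tilde\xi\|\le R$, $\Delta=\xi-\tilde\xi$ and $H=f_\theta(W\xi)-f_\theta(W\tilde\xi)$. Then $\partial H/\partial z_{j,t}$ equals
\[
\sqrt{d_{j,t}}\sum_{l=0}^{T-t}\Big[(\Gamma_l'\Delta)_j\,\partial_{t+l}f_\theta(W\xi)+(\Gamma_l'\tilde\xi)_j\big\{\partial_{t+l}f_\theta(W\xi)-\partial_{t+l}f_\theta(W\tilde\xi)\big\}\Big].
\]
Set $w_t=0$ outside the sample. Lemma~\ref{analytic}(a) and Minkowski's inequality give
\[
\|\nabla H\|\le C\sqrt T\|\Delta\|+C\sum_{l\ge0}\sum_{\tau\in\mathbb Z}\rho^{|\tau|}N_{l,\tau},\qquad
N_{l,\tau}^2=\sum_{j,t}(\Gamma_l'\tilde\xi)_j^2d_{j,t}(w_{t+l+\tau}'\Delta)^2.
\]
By Cauchy--Schwarz, part (ii) and \eqref{fourth}, $\E N_{l,\tau}^2\le CT\|\Gamma_l\|^2\|\Delta\|^2$. As a function of $z$, $N_{l,\tau}$ is Lipschitz with constant $C\bar d\|\Gamma_l\|\|\Delta\|$. Applying \eqref{pisier} first to $N_{l,\tau}$ and then to $H$ yields
\begin{equation}\label{incr}
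\|Z_\theta(\xi)-Z_\theta(\tilde\xi)\|_{L^a}\le C\|\xi-\tilde\xi\|(\sqrt{aT}+a\bar d).
\end{equation}

\textbf{Step 3}. Fix $\theta$, a center $\xi_0$ with $\|\xi_0\|\le R$, and a radius $\delta$. For $i\ge1$, the set $\{\|\xi-\xi_0\|\le\delta,\ \|\xi\|\le R\}$ has a $2^{-i}\delta$-net with at most $\e^{Cik}$ points. Link each point to a nearest point of the previous net, starting from $\xi_0$. By Markov's inequality, the increment along a link exceeds $\e$ times its $L^a$ norm with probability at most $\e^{-a}$. Take $a=C_2iq$ at level $i$ and sum \eqref{incr} over the levels, using $q\bar d^2\le T$. This gives $\sup|Z_\theta(\xi)-Z_\theta(\xi_0)|\le C\delta\sqrt{qT}$ outside an event of probability $T^{-C_3}$, where $C_3$ is as large as we like if $C_2$ is large.

Take a union bound over $j\le n$, over dyadic $\delta$ between $T^{-3}$ and $4R$, and over $\theta$ and $\xi_0=r\iota_j$ in grids of mesh $T^{-3}$. By Markov's inequality, $\|W\|_F^2\le CT^3$ with probability at least $1-1/(2T)$. On that event Lemma~\ref{analytic}(a) and (d) make $f_\theta(W\xi)$ and its expectation $CT^3$-Lipschitz in $(\theta,\xi)$ on bounded sets. Hence, with probability at least $1-1/T$,
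\begin{equation}\label{unif}
|Z_\theta(\xi)-Z_\theta(r\iota_j)|\le C\big(\sqrt{qT}\,\|\xi-r\iota_j\|+1\big)
\end{equation}
for all $\theta$, $j$, $\|\xi\|\le R$ and $0\le r\le R$. We work on this event. Since $Z_\theta(0)=0$, Lemma~\ref{local} applies with $\epsilon=C\sqrt{q/T}$, which the sample size condition makes as small as needed.

\textbf{Step 4}. Given $\xi$, let $j$ maximize $|m_j|$. As $f_\theta$ is even, we may assume $m_j>0$. Then $\eta=1-\alpha_j$. Put $\delta^2(\xi)=1-m_j^2/\|\xi\|^2\ge\eta$ and $\kappa=\eta+\|g\|^2$. For $\xi\in\K$ we have $\|\xi-r\iota_j\|^2\le2R^2\kappa$ and $\delta^2\le\kappa/r_0^2$. Lemma~\ref{gap}, $\bar J_\theta\ge0$ and \eqref{unif} give
\begin{align*}
J_\theta(\xi)&\ge\alpha_jJ_\theta(r\iota_j)+\eta Z_\theta(r\iota_j)+\{Z_\theta(\xi)-Z_\theta(r\iota_j)\}+cT\kappa\\
&\ge\hat J_j-2\epsilon T\eta-C\sqrt{qT\kappa}-C+cT\kappa.
\end{align*}
For small $\epsilon$ it follows that
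\begin{equation}\label{row}
J_\theta(\xi)\ge\hat J_j+cT\delta^2(\xi)-Cq.
\end{equation}
By Lemma~\ref{local}, this also holds outside $\K$.

\textbf{Step 5}. Let $j(i)$ be the index chosen for $\xi_i$, and let $\delta_i=\delta(\xi_i)$. Let $N$ be the number of shocks that are not chosen by any equation. By \eqref{decomp} and \eqref{row},
\[
\hat L-L(\vartheta)\ge-T\log|\det\tilde M|+cT\sum_i\delta_i^2-2\epsilon TN-Cnq.
\]
Let $c_j$ be the squared length of column $j$ of $\tilde M$, so that $\sum_jc_j=n$. Hadamard's inequality gives $-2\log|\det\tilde M|\ge\sum_j(c_j-1-\log c_j)$, a sum of nonnegative terms. The $c_j$ of the unchosen shocks sum to at most $\sum_i\delta_i^2$. Since $2x-1-\log x\ge\log2$ for $x>0$,
\[
N\log2\le-2\log|\det\tilde M|+\sum_i\delta_i^2.
\]
For small $\epsilon$ we conclude that $\hat L-L(\vartheta)\ge cT(N+\sum_i\delta_i^2)-Cnq$.

The matrix $\left(\begin{smallmatrix}(B_*')^{-1}&0\\A_*&I\end{smallmatrix}\right)$ maps $\gamma_i$ to $\xi_i$ and $\gamma_{*,j}$ to $\iota_j$. Its condition number is bounded, so it changes sines of angles by bounded factors. Reassigning $N$ equations turns $j(\cdot)$ into a permutation, and so $\D^2\le C\sum_i\delta_i^2+N$. This proves (a), and (b) follows from $L(\hat\vartheta)\ge\hat L$.

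\textbf{Step 6}. By Lemma~\ref{local}, $\hat L$ is attained at a parameter whose rows are those of $B_*$ multiplied by factors in $[r_0,R]$. Changing each coordinate of this parameter by at most $T^{-4}$ changes each $\xi_i$ by at most $CT^{-3}$. By the Lipschitz bound in Step 3, $L$ then falls by at most $Cn$, and the determinant term obeys the same bound. By Assumption~\ref{prior}, this neighborhood has prior probability at least $T^{-Cnk}$. Hence $\log p(y)\ge\hat L-Cnk\log T$. Together with (a), this bounds the posterior probability of $\D^2>x$ by $\exp(-cTx+Cnk\log T)$, which proves (c). \qed

\subsection*{A.4 Proof of Proposition~\ref{lower}}

Let $B_*=I+\Delta$, where $\Delta$ vanishes outside its lower left $\lfloor n/2\rfloor\times\lfloor n/2\rfloor$ block and has elements $\pm c_0T^{-1/2}$ in that block. At least half of all such sign matrices have norm at most $C\sqrt n$ (Vershynin, 2018, Theorem 4.4.5). For these, $\|\Delta\|\le1/10$. By Hoeffding's inequality, a greedy selection among them yields $\e^{cn^2}$ matrices that differ pairwise in at least a quarter of the signs.

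Take two of them, $\Delta$ and $\tilde\Delta$. The sine of the angle between row $i$ of $I+\Delta$ and any row of $I+\tilde\Delta$ is at least half the length of row $i$ of $\Delta-\tilde\Delta$. So their $\D$-distance is at least $\frac12\|\Delta-\tilde\Delta\|_F\ge cc_0n/\sqrt T$. The Kullback--Leibler divergence from the model with $B_*=I$ is $\frac12\sum_{t,i,j}\Delta_{ij}^2d_{j,t}/d_{i,t}\le K^2c_0^2n^2$. For small $c_0$ and large $n$, Fano's inequality shows that every rule for choosing among these matrices errs with probability at least $1/2$ for one of them. Apply this to the rule that picks the matrix nearest to the estimator. \qed

\subsection*{A.5 Proof of Proposition~\ref{cons}}

Let the groups be the classes of shocks with proportional volatilities. The nonconstant elements of $w_{p+1}$ have a density, so $\E\min(1,|w_t'\xi|)$ is continuous and positive on the unit sphere. This gives \eqref{H1}. The expectation in \eqref{H2} is continuous and positive for $a\in[0,\infty]$, so \eqref{H2} holds as well.

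Fix $(\theta,\xi)$ in the original units and put $s=(W\xi)^2$. With $\beta$ as in the proof of Lemma~\ref{analytic},
\[
G_\theta(s)-G_\theta(0)=H(s\e^{-\beta}),\qquad H(s)=-\log\E^h\exp\Big(-\frac12\sum_ts_t\e^{-h_t}\Big),
\]
where $\E^h$ averages over the stationary AR(1) process $h$ only. By FKG, $H$ is subadditive over consecutive blocks of dates and $0\le\partial_tH\le C$. The $\beta_t$ differ from a constant $\beta_\infty$ by at most $C(\rho^t+\rho^{T-t})$, so replacing $\beta$ by $\beta_\infty$ changes $H$ by an amount that is bounded in $L^1$.

The theorem of Kingman (1968) states that a nonnegative, integrable, stationary ergodic subadditive process, divided by $T$, converges in $L^1$ to a constant. Hence $Z_\theta(\xi)/T\to0$ in $L^1$. By Lemma~\ref{analytic}(a) and (d), $f_\theta(W\xi)/T$ is Lipschitz in $(\theta,\xi)$ on bounded sets, with a constant $C(1+\|W\|_F^2/T)$ that is bounded in $L^1$. The convergence is therefore uniform on bounded sets in probability. It is unaffected by the normalization, because the $\nu_j$ are bounded.

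For any $\epsilon\in(0,1]$, Lemmas~\ref{local} and~\ref{gap} and \eqref{decomp} now show that, with probability tending to one,
\[
\hat L-L(\vartheta)\ge T\Big\{-\log|\det\tilde M|+c\sum_i\kappa_i-2n\epsilon\Big\}\quad\text{for all }\vartheta.
\]
Here $\kappa_i=\eta_i+\|g_i\|^2$ if $\xi_i\in\K$, and $\kappa_i=1$ otherwise. Step 6 of A.3 gives $\log p(y)\ge\hat L-C\log T$. The posterior therefore concentrates where all $\xi_i\in\K$, all $\eta_i$ and $\|g_i\|$ are arbitrarily small, and $|\det\tilde M|$ is arbitrarily close to one.

On this set $\tilde M$ is nearly orthogonal, so $B_0^{-1}$ is bounded and $A_*-A=(g_1,\dots,g_n)(B_0')^{-1}$ is small. Also, column $j$ of $\tilde M$ has length near one, so some row $i$ gives shock $j$ weight at least $1/(2n)$. If $\{j\}$ is a group and $\eta_i<1/(2n)$, that weight must equal $1-\eta_i$. Row $i$ of $B_0$ is then nearly parallel to row $j$ of $B_*$. \qed

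\section*{References}
\begin{description}\small
\item Berk, R. H. (1966): ``Limiting behavior of posterior distributions when the model is incorrect,'' \emph{Annals of Mathematical Statistics}, 37, 51--58.
\item Bertsche, D., and R. Braun (2022): ``Identification of structural vector autoregressions by stochastic volatility,'' \emph{Journal of Business and Economic Statistics}, 40, 328--341.
\item Chan, J. C. C., G. Koop, and X. Yu (2021): ``Large order-invariant Bayesian VARs with stochastic volatility,'' arXiv:2111.07225.
\item Cogley, T., and T. J. Sargent (2005): ``Drifts and volatilities: Monetary policies and outcomes in the post WWII US,'' \emph{Review of Economic Dynamics}, 8, 262--302.
\item Gouri\'eroux, C., A. Monfort, and J.-P. Renne (2017): ``Statistical inference for independent component analysis: Application to structural VAR models,'' \emph{Journal of Econometrics}, 196, 111--126.
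\item Huber, P. J. (1985): ``Projection pursuit,'' \emph{Annals of Statistics}, 13, 435--475.
\item Hyv\"arinen, A., and J. Hurri (2004): ``Blind separation of sources that have spatiotemporal variance dependencies,'' \emph{Signal Processing}, 84, 247--254.
\item Karlin, S., and Y. Rinott (1980): ``Classes of orderings of measures and related correlation inequalities I,'' \emph{Journal of Multivariate Analysis}, 10, 467--498.
\item Kingman, J. F. C. (1968): ``The ergodic theory of subadditive stochastic processes,'' \emph{Journal of the Royal Statistical Society B}, 30, 499--510.
\item Kleijn, B. J. K., and A. W. van der Vaart (2006): ``Misspecification in infinite-dimensional Bayesian statistics,'' \emph{Annals of Statistics}, 34, 837--877.
\item Lewis, D. J. (2021): ``Identifying shocks via time-varying volatility,'' \emph{Review of Economic Studies}, 88, 3086--3124.
\item Lorentz, G. G. (1953): ``An inequality for rearrangements,'' \emph{American Mathematical Monthly}, 60, 176--179.
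\item L\"utkepohl, H., F. Shang, L. Uzeda, and T. Wo\'zniak (2024): ``Partial identification of structural vector autoregressions with non-centred stochastic volatility,'' arXiv:2404.11057.
\item Palmer, J. A., K. Kreutz-Delgado, and S. Makeig (2010): ``Strong sub- and super-Gaussianity,'' in \emph{Latent Variable Analysis and Signal Separation}. Springer.
\item Pham, D.-T. (2000): ``Blind separation of instantaneous mixture of sources based on order statistics,'' \emph{IEEE Transactions on Signal Processing}, 48, 363--375.
\item Pham, D.-T., and J.-F. Cardoso (2001): ``Blind separation of instantaneous mixtures of nonstationary sources,'' \emph{IEEE Transactions on Signal Processing}, 49, 1837--1848.
\item Pisier, G. (1986): ``Probabilistic methods in the geometry of Banach spaces,'' in \emph{Probability and Analysis}, Lecture Notes in Mathematics 1206. Springer.
\item Pr\'ekopa, A. (1973): ``On logarithmic concave measures and functions,'' \emph{Acta Scientiarum Mathematicarum}, 34, 335--343.
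\item Primiceri, G. E. (2005): ``Time varying structural vector autoregressions and monetary policy,'' \emph{Review of Economic Studies}, 72, 821--852.
\item Ribot, A., A. Seigal, and P. Zwiernik (2025): ``Beyond independent component analysis: Identifiability and algorithms,'' arXiv:2510.07525.
\item Rigobon, R. (2003): ``Identification through heteroskedasticity,'' \emph{Review of Economics and Statistics}, 85, 777--792.
\item Vershynin, R. (2018): \emph{High-Dimensional Probability}. Cambridge University Press.
\end{description}

\end{document}
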